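\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Competition between many species: convergence to stationary states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large-time behavior of $N$ Lotka--Volterra competitors sharing the same diffusion rate and the same resource, when interspecific competition exceeds intraspecific competition. In a homogeneous isolated habitat, we find an explicit Lyapunov functional and deduce that every solution converges to a stationary state, for every $N$, every such competition rate and every smooth bounded domain. Resources of small amplitude are allowed. For arbitrary resources, with Dirichlet or Neumann conditions, convergence is proved under a high frequency condition independent of $N$ and of the competition rates and, for two species, whenever the competition is strong enough. No non-degeneracy assumption is made.
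\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The model problem in the theory of competition-induced segregation (see for instance \cite{CTV,DD}) is the system
\[
\partial_t u_i-\Delta u_i=u_i(1-u_i)-ku_i\sum_{j\neq i}u_j\quad\text{in }(0,+\infty)\times\Omega,\qquad 1\le i\le N.
\]
With Neumann conditions and $k<1$, positive solutions converge to the constant coexistence state (see \cite{Br} for results of this kind). When $k>1$, there may be many non-constant stationary states, some of them stable \cite{MM}. Does every solution still converge?

The obstacle is that the system is not a gradient flow and is not known to have a Lyapunov functional. For $N=2$ it is monotone, so that a generic solution approaches the set of stationary states \cite{Hi}, but this says nothing of the solutions lying between two basins of attraction. For $N\geq3$ monotonicity is lost as well, and related systems with cyclic competition display spiral waves in simulations \cite{EIM}.

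The convergence theorems we are aware of are perturbative. Conway, Hoff and Smoller \cite{CHS} need the spectral gap of $\Omega$ to exceed a bound which grows with $k$. At the other extreme, Dancer and Zhang \cite{DZ}, Crooks, Dancer and Hilhorst \cite{CDH}, and Dancer, Wang and Zhang \cite{DWZ} prove convergence for large $k$, under Dirichlet conditions and under hypotheses on the problems obtained as $k\to+\infty$, notably the non-degeneracy of their stationary solutions (see also \cite{Sq}). Such hypotheses are hard to check, and they fail on a disk as soon as there is a non-radial solution. To our knowledge, the question for a given $k>1$ in a given domain has remained open, even for two species.

We answer it positively for the system above with Neumann conditions, for all $N$, $k>1$ and $\Omega$. We also treat heterogeneous resources and Dirichlet conditions in several regimes. Throughout, the species share their diffusion rate and their resource. The articles \cite{CDH,DWZ,DZ} allow different growth rates, and that case is not covered here.

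For high frequencies, we draw on Girardin's study \cite{G} of the stationary states of two strong competitors in a periodic medium. He argues that a suitable difference of the densities solves an equation without competition term, and has no room for two nodal domains if the frequency of the medium is high. The coexistence states are then of size exactly $1/k$, and their stability is decided by comparing the linearized system with the state itself.

We carry the nodal argument over to time-dependent solutions and to $N$ species. This settles the high frequency case. At other frequencies the differences may change sign, but they turn out to be driven downhill by an energy, which only the total population $S$ can increase. After multiplication by $k$, the population $S$ is bounded from below. Comparing the solution $\partial_tS$ of the linearized equation with $S$ itself, we obtain a correction which restores the decay of the energy. Indefinite energies are those of Yanagida's skew-gradient systems \cite{Y}. The idea of correcting them by the square of a time derivative goes back to Brayton and Moser \cite{BM}, and a functional of this type is used for FitzHugh--Nagumo systems in \cite{CJM}.

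Section 1 contains the hypotheses, the statements and some elementary bounds. Section 2 contains the proofs.

\section{Preliminaries and main results}

Let $N\geq2$ and $k_1,\dots,k_N>1$. Let $\Omega\subset\mathbb R^n$ be a smooth bounded connected open set and let $m\in C^\infty(\overline\Omega)$. We consider
\[
\partial_tu_i=\Delta u_i+u_i\Big(m(x)-u_i-\sum_{j\ne i}k_ju_j\Big),\qquad 1\le i\le N,\tag{$\mathcal P$}
\]
either with homogeneous Neumann conditions for all species or with homogeneous Dirichlet conditions for all species.

\subsection{Preliminaries}

\subsubsection{Conventions}
\begin{itemize}
\item A \emph{solution} is a classical solution with continuous non-negative initial data. Stationary states are non-negative too. Convergence as $t\to+\infty$ is meant in $C^2(\overline\Omega)$.
\item Integrals are over $\Omega$ unless stated otherwise, and $\|\cdot\|$ is the $L^2$ norm.
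\item For $f\in C^1(\overline\Omega)$ satisfying the boundary condition, $f\gg0$ means that $f>0$ in $\overline\Omega$ (Neumann), or that $f>0$ in $\Omega$ with negative outward normal derivative (Dirichlet). This condition is open in $C^1$.
\item $\lambda_1<\lambda_2\le\dots$ are the eigenvalues of $-\Delta-m$ with the chosen boundary condition, and $q(f)=\int(|\nabla f|^2-mf^2)$.
\item We set
\[
a_i=1-\frac1{k_i}\in(0,1),\qquad \kappa=\Big(\sum_{i=1}^N\frac1{a_i}\Big)^{-1}\in\Big(0,\frac12\Big).
\]
\end{itemize}

\subsubsection{Hypotheses on the habitat}
We always assume $\lambda_1<0$, since otherwise all solutions tend to $0$. Then $M=\max m$ is positive. Moreover \cite{CC}, the logistic equation
\begin{equation}\label{log}
\partial_tz=\Delta z+z(m-z)
\end{equation}
has a unique positive stationary state $\theta\gg0$, which depends continuously on $m$ and attracts in $C^1(\overline\Omega)$ all non-negative non-zero solutions. The following two hypotheses will be used separately.
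\begin{itemize}
\item[$(\mathcal H_{amp})$] The conditions are of Neumann type and $(1-\kappa)m<(1+\kappa)\theta$ in $\overline\Omega$.
\item[$(\mathcal H_{freq})$] $\lambda_1+\lambda_2>0$.
\end{itemize}

\begin{rem}
Under Neumann conditions, $\theta\geq\min m$. Hence $(\mathcal H_{amp})$ holds as soon as $m>0$ and $\max m/\min m<(1+\kappa)/(1-\kappa)$. In particular, \emph{it holds for every positive constant $m$, whatever $\Omega$, $N$ and $k_i>1$}. The hypothesis $(\mathcal H_{freq})$ involves neither $N$ nor the $k_i$.
\end{rem}

\subsection{Main results and a conjecture}

Our first theorem answers the question raised in the introduction.

\begin{thm}\label{T1}
Assume $(\mathcal H_{amp})$. Then every solution of $(\mathcal P)$ converges to a stationary state.
\end{thm}

For two strong competitors, no hypothesis on the habitat is needed.

\begin{thm}\label{T2}
Let $N=2$, $\alpha>0$ and $(k_1,k_2)=(\alpha k,k)$, with either boundary condition. There exists $k^\star$, depending only on $\Omega$, $m$ and $\alpha$, such that for $k\geq k^\star$ every solution of $(\mathcal P)$ converges to a stationary state.
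\end{thm}

At high frequencies, the limits can be listed. For a non-empty $I\subset\{1,\dots,N\}$, let $\beta_I=\sum_{j\in I}a_j^{-1}-1>0$ and define the stationary state $u^I$ by
\[
u_i^I=\frac{\theta}{(k_i-1)\beta_I}\quad\text{if }i\in I,\qquad u_i^I=0\quad\text{otherwise}.
\]

\begin{thm}\label{T3}
With either boundary condition, the following properties hold.
\begin{enumerate}
\item $u^I$ is linearly stable if $I$ has one element and linearly unstable otherwise.
\item If $\lambda_2\geq0$, the $u^I$ are the only non-zero stationary states.
\item If $(\mathcal H_{freq})$ holds, every non-zero solution converges to one of the $u^I$.
\item If $\lambda_2<0$, $N=2$ and $k_1=k_2$ is large enough, there is a non-zero stationary state different from all the $u^I$.
\end{enumerate}
\end{thm}

Theorems \ref{T1} and \ref{T3}, together with Lemma \ref{bounds} below, give a version of the Conway--Hoff--Smoller theorem which is uniform in $N$ and in the $k_i$. By item (4), its threshold is optimal.

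\begin{cor}
Let $m$ be a positive constant, not larger than the first positive Neumann eigenvalue of $-\Delta$ in $\Omega$. Under Neumann conditions, every non-zero solution converges to one of the $2^N-1$ constant states $u^I$.
\end{cor}

The Lyapunov functional has a local form, which excludes in particular rotating spiral waves.

\begin{thm}\label{T4}
Let $m$ be a positive constant and $n\in\{1,2\}$. Every bounded non-negative time-periodic solution of $(\mathcal P)$ in $\mathbb R\times\mathbb R^n$ is stationary.
\end{thm}

We do not know whether Theorem \ref{T2} extends to $N\geq3$. We also leave open the following statement, which for $N=2$ is the theorem of Kishimoto and Weinberger \cite{KW}.

\begin{conj}
If $m$ is constant and $\Omega$ is convex, every non-constant stationary state of the Neumann problem is unstable.
\end{conj}

\subsection{Further preliminaries}

\subsubsection{Rescaled densities}
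As in \cite{G}, we magnify the densities by the competition rates. Let
\[
U_i=k_iu_i,\qquad S=\sum_iU_i,\qquad Q=\sum_ia_iU_i^2 .
\]
Then $(\mathcal P)$ reads $\partial_tU=\Delta U+F(U)$, where $F_i(U)=U_i(m-S+a_iU_i)$. Summing the equations gives
\begin{equation}\label{S}
\partial_tS=\Delta S+mS-S^2+Q .
\end{equation}
We write $\sigma=\partial_tS$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\sum_ia_i\xi_i^2\geq\kappa\Big(\sum_i\xi_i\Big)^2\quad\text{for all }\xi\in\mathbb R^N .
\end{equation}

\subsubsection{Differences of densities}
Let $v_i=a_iU_i=(k_i-1)u_i$. All the $v_i$ solve the same equation:
\begin{equation}\label{v}
\partial_tv_i=\Delta v_i+v_i(m-S+v_i).
\end{equation}
Hence, for $i\ne j$, the difference $W=v_i-v_j$ satisfies
\begin{equation}\label{W}
\partial_tW=\Delta W+(m-g)W,\qquad g=S-v_i-v_j=u_i+u_j+\sum_{l\neq i,j}U_l .
\end{equation}

\subsubsection{A priori bounds}
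\begin{lem}\label{bounds}
Every solution is global and smooth for $t>0$, and all its derivatives are bounded for $t\geq1$. If it is non-zero and $\eta\in(0,1)$, then for $t$ large enough
\begin{equation}\label{B}
\max_iu_i\le M+1\quad\text{and}\quad(1-\kappa)S\geq\eta\theta\quad\text{in }\overline\Omega .
\end{equation}
If \eqref{B} holds at some time, it holds at all later times.
\end{lem}

\begin{proof}
Each $u_i$ is a sub-solution of $z'=z(M-z)$. This gives the upper bound, and parabolic regularity gives the first claim. By \eqref{S} and \eqref{CS}, $(1-\kappa)S$ is a super-solution of \eqref{log}, so it lies above a solution which converges in $C^1$ to $\theta\gg\eta\theta$. The last claim holds because $M+1$ is a super-solution and $\eta\theta$ is a sub-solution of \eqref{log}.
\end{proof}

\section{Convergence to stationary states}

\subsection{Aim: a corrected energy}

Define
\[
\Psi=m\Big(Q-\frac{S^2}2\Big)-SQ+\frac{S^3}3+\frac23\sum_ia_i^2U_i^3,
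\qquad e_0=\sum_ia_i|\nabla U_i|^2-\frac12|\nabla S|^2-\Psi,
\]
and $E(U)=\int e_0$. Let $A$ be the symmetric matrix with entries $A_{ij}=2a_i\delta_{ij}-1$. It is invertible, since $\det A=\big(1-\frac1{2\kappa}\big)\prod_i2a_i<0$.

\begin{lem}
The $L^2$ gradient of $E$ is $\mathcal M(U)=-A(\Delta U+F(U))$. Along any solution,
\begin{equation}\label{e0}
\partial_te_0=\nabla\cdot\Big(2\sum_ia_i\partial_tU_i\nabla U_i-\sigma\nabla S\Big)-2\sum_ia_i(\partial_tU_i)^2+\sigma^2,
\end{equation}
and therefore
\begin{equation}\label{E}
\frac{d}{dt}E(U)=-2\sum_ia_i\|\partial_tU_i\|^2+\|\sigma\|^2 .
\end{equation}
\end{lem}

\begin{proof}
Differentiating, we find
\[
\frac{\partial\Psi}{\partial U_i}=m(2a_iU_i-S)-Q-2a_iU_iS+S^2+2a_i^2U_i^2=2a_iF_i-\sum_jF_j=(AF)_i .
\]
The gradient part of $e_0$ equals $\frac12\sum_{i,j}A_{ij}\nabla U_i\cdot\nabla U_j$. This gives the formula for $\mathcal M$ and \eqref{e0}. The normal flux in \eqref{e0} vanishes on $\partial\Omega$ under either boundary condition.
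\end{proof}

The term $\|\sigma\|^2$ has the wrong sign. The next proposition shows that it suffices to compensate it.

\begin{prop}\label{crit}
Let $U$ be a solution. Assume that there are $c,C>0$ and a $C^1$ function $J$ of $t$ such that, for $t$ large enough,
\[
0\le J\le C\|\partial_tU\|^2,\qquad\frac d{dt}\big(E(U)+J\big)\le-c\|\partial_tU\|^2 .
\]
Then $U$ converges to a stationary state.
\end{prop}

The proof is Simon's \cite{Si}. Since $A$ is indefinite, we first check that his inequality still holds.

\begin{lem}\label{LS}
Let $U^\infty$ be a stationary state. There are $\vartheta\in(0,\frac12]$ and $C>0$ such that every $U$ satisfying the boundary condition and close enough to $U^\infty$ in $C^2(\overline\Omega)$ satisfies
\[
|E(U)-E(U^\infty)|^{1-\vartheta}\le C\|\mathcal M(U)\| .
\]
\end{lem}

\begin{proof}
Fix $p>\max(n,2)$. For $r\in\{2,p\}$, let $X_r$ be the space of functions in $W^{2,r}(\Omega,\mathbb R^N)$ satisfying the boundary condition. The map $\mathcal M:X_p\to L^p$ is polynomial.

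The derivative $\mathcal M'(U^\infty):X_r\to L^r$ is a compact perturbation of the isomorphism $A(1-\Delta)$, so it is Fredholm of index $0$. It is symmetric in $L^2$, and its kernel $K$ consists of smooth functions. Let $\Pi$ be the $L^2$-orthogonal projection onto $K$ and let
\[
\mathcal N(U)=\mathcal M(U)+\Pi(U-U^\infty).
\]
Then $\mathcal N'(U^\infty):X_r\to L^r$ is injective, hence invertible. So $\mathcal N$ is an analytic diffeomorphism between neighborhoods of $U^\infty$ in $X_p$ and of $0$ in $L^p$.

If $U$ and $V$ are close to $U^\infty$ in $X_p$, then $\mathcal N(U)-\mathcal N(V)=(\mathcal N'(U^\infty)+B)(U-V)$, where $B$ is the multiplication by a uniformly small matrix. Thus
\[
\|U-V\|_{H^2}\le C\|\mathcal N(U)-\mathcal N(V)\|.
\]
Take $\xi=\Pi(U-U^\infty)$ and $V=\mathcal N^{-1}(\xi)$. Then $\|U-V\|_{H^2}\le C\|\mathcal M(U)\|$. Consequently $\|\mathcal M\|\le C\|\mathcal M(U)\|$ on the segment $[U,V]$, and
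\[
|E(U)-E(V)|\le C\|\mathcal M(U)\|^2 .
\]
The function $f=E\circ\mathcal N^{-1}$ is analytic near $0$ in the finite-dimensional space $K$. The \L ojasiewicz inequality gives $\vartheta\in(0,\frac12]$ such that
\[
|E(V)-E(U^\infty)|^{1-\vartheta}=|f(\xi)-f(0)|^{1-\vartheta}\le C|\nabla f(\xi)|\le C\|\mathcal M(V)\|\le C\|\mathcal M(U)\| .
\]
The last two estimates prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
By Lemma \ref{bounds}, $L=E(U)+J$ is bounded from below, so it decreases to a limit $L_\infty$ and $\|\partial_tU\|^2$ is integrable at infinity. Since $\partial_{tt}U$ is bounded, $\|\partial_tU\|\to0$ and $J\to0$. Therefore any limit point $U^\infty$ of $U(t)$ is stationary, and $E(U^\infty)=L_\infty$.

If $L=L_\infty$ at some large time, then $U$ is constant afterwards. Assume now that $L>L_\infty$. The orbit for $t\geq1$ is relatively compact in $C^2$, so there is $\rho>0$ such that Lemma \ref{LS} applies to $U(t)$ whenever $\|U(t)-U^\infty\|\le\rho$. At such large times, $\mathcal M(U)=-A\partial_tU$ and $J\le C\|\partial_tU\|^2$ give $(L-L_\infty)^{1-\vartheta}\le C\|\partial_tU\|$. Hence, for some $c'>0$,
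\[
-\frac d{dt}(L-L_\infty)^\vartheta\geq c'\|\partial_tU\| .
\]
Choose a large $t_0$ such that $\|U(t_0)-U^\infty\|<\rho/2$ and $(L(t_0)-L_\infty)^\vartheta<c'\rho/2$. Integrating from $t_0$ shows that $U$ never leaves the ball of radius $\rho$ and that $\int_{t_0}^\infty\|\partial_tU\|\,dt<\infty$. So $U(t)\to U^\infty$ in $L^2$, and in $C^2$ by compactness.
\end{proof}

\subsection{Small amplitudes}

We compare $\sigma$ with $S$ by setting $Z=\sigma/S$.

\begin{prop}\label{id}
For any non-zero solution, $e=e_0+\dfrac{\sigma^2}{2S}$ satisfies $\partial_te=\nabla\cdot\mathcal F-\mathcal D$, where
\begin{align*}
\mathcal F&=2\sum_ia_i\partial_tU_i\nabla U_i-\sigma\nabla S+SZ\nabla Z+\frac12Z^2\nabla S,\\
\mathcal D&=S|\nabla Z|^2+2\sum_ia_i\Big(\partial_tU_i-\frac12ZU_i\Big)^2+\frac12S(S-m)Z^2 .
\end{align*}
\end{prop}

\begin{proof}
Let $R=mS-S^2+Q$. By \eqref{S}, $(\partial_t-\Delta)S=R$ and
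\[
(\partial_t-\Delta)\sigma=\partial_tR=(m-2S)SZ+2\sum_ia_iU_i\partial_tU_i .
\]
By the chain rule,
\begin{align*}
(\partial_t-\Delta)\frac{\sigma^2}{2S}&=Z\partial_tR-\frac12Z^2R-\frac{|\nabla\sigma-Z\nabla S|^2}{S}\\
&=\frac12Z^2\big(mS-3S^2-Q\big)+2Z\sum_ia_iU_i\partial_tU_i-S|\nabla Z|^2 .
\end{align*}
We add \eqref{e0}, in which $\sigma^2=S^2Z^2$, and use the two identities
\begin{gather*}
\nabla\frac{\sigma^2}{2S}=SZ\nabla Z+\frac12Z^2\nabla S,\\
2\sum_ia_i(\partial_tU_i)^2-2Z\sum_ia_iU_i\partial_tU_i+\frac12Z^2Q=2\sum_ia_i\Big(\partial_tU_i-\frac12ZU_i\Big)^2 .
\end{gather*}
The result follows.
\end{proof}

\begin{lem}\label{coer}
For every $\gamma<1+\kappa$, there is $c>0$ such that, wherever $m\le\gamma S$,
\[
\mathcal D\geq S|\nabla Z|^2+c|\partial_tU|^2 .
\]
\end{lem}

\begin{proof}
Let $\xi_i=\partial_tU_i-\frac12ZU_i$, so that $\sum_i\xi_i=\sigma/2$. Choose $s\in(0,1)$ such that $\gamma<1+s\kappa$. By \eqref{CS},
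\[
\mathcal D\geq S|\nabla Z|^2+2(1-s)\sum_ia_i\xi_i^2+\frac12(1+s\kappa-\gamma)\sigma^2 .
\]
Since $0\le U_i\le S$, we have $|\partial_tU_i|\le|\xi_i|+|\sigma|/2$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $U$ be a non-zero solution. By $(\mathcal H_{amp})$ and Lemma \ref{bounds} with $\eta$ close to $1$, there is $\gamma<1+\kappa$ such that, for $t$ large enough, $m\le\gamma S$ and $S\geq\eta\min\theta>0$. The normal derivatives of $U$, $S$ and $Z$ vanish on $\partial\Omega$, and so does the normal component of $\mathcal F$. Proposition \ref{id} and Lemma \ref{coer} give
\[
\frac d{dt}\Big(E(U)+\int\frac{\sigma^2}{2S}\Big)\le-c\|\partial_tU\|^2 .
\]
We conclude with Proposition \ref{crit}.
\end{proof}

\begin{rem}
By \eqref{S}, the quantity just differentiated is a function of the state alone:
\[
E(U)+\int\frac{(\Delta S+mS-S^2+Q)^2}{2S}.
\]
For constant $m$, it is a strict Lyapunov functional on the set $\{S\geq m\}$, which is positively invariant and which every non-zero solution enters.
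\end{rem}

\subsection{Two strong competitors}

Here $N=2$ and $(k_1,k_2)=(\alpha k,k)$, with $k$ so large that $b=a_1+a_2\geq1$. Constants $C$ depend only on $\Omega$, $m$ and $\alpha$. Constants $C_\delta$ may also depend on the parameter $\delta$ introduced below.

Let $W=v_1-v_2$. Then $|W|\le S$, $\kappa=a_1a_2/b$, and $Q=\kappa S^2+W^2/b$. The same algebraic identity, applied to $\partial_tU$, turns \eqref{E} into
\begin{equation}\label{E2}
\frac d{dt}E(U)=-\frac2b\|\partial_tW\|^2+(1-2\kappa)\|\sigma\|^2\le-\|\partial_tW\|^2+\frac Ck\|\sigma\|^2,
\end{equation}
because $b\le2$ and $1-2\kappa=(a_1/k_2+a_2/k_1)/b$. Differentiating \eqref{S}, we also get
\begin{equation}\label{sig}
\partial_t\sigma=\Delta\sigma+\big(m-2(1-\kappa)S\big)\sigma+\frac2bW\partial_tW .
\end{equation}

We shall estimate $\sigma$ with a weight which separates the region where $|W|$ is of order $k$, that is where one species dominates, from the rest of the habitat. For $\delta\in(0,1)$, fix a smooth $\chi:\mathbb R\to[\sqrt\delta,1]$, equal to $1$ on $[-\delta,\delta]$ and to $\sqrt\delta$ outside $[-2\delta,2\delta]$. Set
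\[
w=W/k,\qquad\zeta=\chi(w),\qquad y=\zeta\sigma .
\]

\begin{prop}\label{two}
There are $\delta$ and $k^\star$, depending only on $\Omega$, $m$ and $\alpha$, with the following property. If $k\geq k^\star$ and \eqref{B} holds with $\eta=\frac34$ at time $t_0$, then for $t\geq t_0+1$
\[
\frac d{dt}\Big(E(U)+\frac{\|y\|^2}{2k\sqrt\delta}\Big)\le-\frac12\|\partial_tW\|^2-\frac1k\|\sigma\|^2 .
\]
\end{prop}

\begin{proof}
The principal eigenvalue of $-\Delta-m+\theta$ is $0$, so that of $-\Delta-m+\frac98\theta$ is positive. Hence there are $s,c_0\in(0,1)$, depending only on $\Omega$ and $m$, such that
\begin{equation}\label{gap}
(1-s)\|\nabla f\|^2+\int\Big(\frac98\theta-m\Big)f^2\geq c_0\|f\|^2
\end{equation}
for all $f\in H^1(\Omega)$ in the Neumann case, and all $f\in H^1_0(\Omega)$ in the Dirichlet case.

In \eqref{W} we now have $g=u_1+u_2$. By \eqref{B}, $|w|+|\partial_tw-\Delta w|\le C$ for $t\geq t_0$. Parabolic $L^p$ estimates then give $|\nabla w|\le C$ for $t\geq t_0+1$. Therefore $\nabla\zeta$ and
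\[
\partial_t\zeta-\Delta\zeta=\chi'(w)(\partial_tw-\Delta w)-\chi''(w)|\nabla w|^2
\]
are bounded by $C_\delta$, and they vanish outside $\omega=\{|w|\geq\delta\}$.

By \eqref{sig},
\[
\frac12\frac d{dt}\|y\|^2=\int\zeta\sigma^2\partial_t\zeta+\int\zeta^2\sigma\Delta\sigma+\int\big(m-2(1-\kappa)S\big)y^2+\frac2b\int\zeta yW\partial_tW .
\]
Integrating by parts, with no boundary term under either condition, we find
\begin{align*}
\int\zeta^2\sigma\Delta\sigma&=-\|\nabla y\|^2+\int\sigma^2|\nabla\zeta|^2,\\
\int\zeta\sigma^2\partial_t\zeta&=\int\zeta\sigma^2(\partial_t\zeta-\Delta\zeta)+\int\sigma^2|\nabla\zeta|^2-2\int\sigma\nabla\zeta\cdot\nabla y .
\end{align*}
By Young's inequality, the sum of these two terms is at most
\[
-(1-s)\|\nabla y\|^2+C_\delta\int_\omega\sigma^2 .
\]
For the third term, \eqref{B} and $1-\kappa>\frac12$ give
\[
2(1-\kappa)S=\frac32(1-\kappa)S+\frac12(1-\kappa)S\geq\frac98\theta+\frac14|W| .
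\]
The fourth term is at most $\frac18\int|W|y^2+8\int\zeta^2|W|(\partial_tW)^2$. Moreover $\zeta^2|W|\le C\delta k$, since either $|w|\le2\delta$ or $\zeta^2=\delta$. With \eqref{gap}, we obtain
\[
\frac12\frac d{dt}\|y\|^2\le-c_0\|y\|^2-\frac18\int|W|y^2+C_\delta\int_\omega\sigma^2+C\delta k\|\partial_tW\|^2 .
\]
Outside $\omega$ we have $y=\sigma$, and in $\omega$ we have $|W|y^2\geq k\delta^2\sigma^2$. Thus, if $k\delta^2\geq8(C_\delta+c_0)$,
\[
\frac12\frac d{dt}\|y\|^2\le-c_0\|\sigma\|^2+C\delta k\|\partial_tW\|^2 .
\]
Dividing by $k\sqrt\delta$ and adding \eqref{E2}, we bound the derivative in the statement by
\[
-\big(1-C\sqrt\delta\big)\|\partial_tW\|^2-\frac1k\Big(\frac{c_0}{\sqrt\delta}-C\Big)\|\sigma\|^2 .
\]
It remains to choose first $\delta$ small and then $k^\star$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The linear map $U\mapsto(W,S)$ is invertible and $|y|\le|\sigma|$. By Lemma \ref{bounds} and Proposition \ref{two}, Proposition \ref{crit} applies to every non-zero solution.
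\end{proof}

\subsection{High frequencies}

We return to an arbitrary $N$ and prove the four items of Theorem \ref{T3}.

\subsubsection{Stability of the states $u^I$}
At $u^{\{i\}}$, the linearized operator is triangular. Its diagonal entries are $\Delta+m-2\theta$ and $\Delta+m-k_i\theta$. Both have negative spectrum, because the largest eigenvalue of $\Delta+m-\theta$ is $0$.

If $I$ contains two indices $i\neq j$, let $v=v_i=v_j=\theta/\beta_I$. The perturbations $\psi$ of $U_i$ and $-\psi$ of $U_j$ leave $S$ unchanged. They form an invariant subspace, on which the linearized operator acts as $\mathcal A=\Delta+m-S+2v$. As in \cite{G}, we test with the state itself: by \eqref{v}, $\mathcal Av=v^2>0$. So $\mathcal A$ has a positive eigenvalue. This proves (1).

\subsubsection{Classification of the stationary states}
Assume $\lambda_2\geq0$. Consider a non-zero stationary state, and let $I$ be the set of its non-zero components, which are positive in $\Omega$. Let $i\neq j$ belong to $I$ and let $W=v_i-v_j$.

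Suppose that $W$ changes sign. Multiplying \eqref{W} by $W^\pm$ gives $q(W^\pm)=-\int g(W^\pm)^2<0$. Then $q$ is negative definite on the plane spanned by $W^+$ and $W^-$, which contradicts $\lambda_2\geq0$.

So $W$ has a sign. By \eqref{v} and Green's formula, $\int v_iv_jW=0$, whence $W=0$. The $v_i$, $i\in I$, are therefore equal to a single function $v$, and $\beta_Iv$ is a positive stationary state of \eqref{log}. Hence $v=\theta/\beta_I$, which proves (2).

\subsubsection{Convergence}
\begin{lem}\label{tri}
Assume $(\mathcal H_{freq})$. For any solution and any $i\neq j$, at least one of the functions $v_i-v_j$, $v_i$, $v_j$ tends uniformly to $0$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Let $W=v_i-v_j$. Since $g\geq0$, \eqref{W} gives $\frac d{dt}\|W^\pm\|^2\le-2q(W^\pm)$. The functions $W^+$ and $W^-$ are orthogonal. When both are non-zero, the sum of their Rayleigh quotients is thus at least $\lambda_1+\lambda_2$, by Ky Fan's principle. Hence
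\[
\frac d{dt}\big(\|W^+\|^2\|W^-\|^2\big)\le-2(\lambda_1+\lambda_2)\|W^+\|^2\|W^-\|^2,
\]
and $\|W^+\|\,\|W^-\|\to0$.

By Lemma \ref{bounds}, from any sequence of times tending to $+\infty$ we can extract $(t_l)$ such that $U(t_l+\cdot)$ converges to an entire solution, in $C^2(\overline\Omega)$ and locally uniformly in time. We denote such limits with bars.

Assume that $W$ does not tend to $0$. Then $\overline W(0)\neq0$ for some limit, and $\overline W(0)$ has a sign. Exchanging $i$ and $j$ if necessary, we assume that it is non-negative. By the strong maximum principle and the Hopf lemma, $\overline W(1)\gg0$. Therefore $W(T)\gg0$ at some time $T$, and $W\geq0$ afterwards.

For $\rho\geq0$, the function $z_\rho=\rho v_i-v_j$ satisfies
\begin{equation}\label{z}
\partial_tz_\rho=\Delta z_\rho+(m-S+v_j)z_\rho+\rho v_iW .
\end{equation}
So if $z_\rho\geq0$ at some time $t\geq T$, this remains true at later times. Let $\rho_0$ be the infimum of the $\rho\geq0$ for which this happens. Since $W(T)\gg0$, we have $\rho_0<1$. Every limit satisfies $\overline v_j\le\rho_0\overline v_i$.

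Suppose that $v_j$ does not tend to $0$, and take a limit with $\overline v_j(0)\ne0$. Then $\rho_0>0$ and $\overline v_i(0)\neq0$, so that $\overline W\geq(1-\rho_0)\overline v_i>0$ in $\Omega$ for $t>0$. The non-negative function $\overline z_{\rho_0}$ thus solves \eqref{z} with a positive source, and $\overline z_{\rho_0}(1)\gg0$. By $C^1$ convergence, $z_\rho(t_l+1)\geq0$ for some $\rho<\rho_0$ and $l$ large. This contradicts the definition of $\rho_0$.
\end{proof}

Given a non-zero solution, let $I$ be the set of indices $i$ such that $v_i$ does not tend to $0$. It is non-empty by \eqref{B}. By Lemma \ref{tri}, $v_i-v_j\to0$ for all $i,j\in I$. For $i\in I$, equation \eqref{v} therefore reads
\[
\partial_tv_i=\Delta v_i+v_i\big(m-\beta_Iv_i+o(1)\big),
\]
where $o(1)$ is uniform in $x$. We compare $\beta_Iv_i$ with the solutions of \eqref{log} with resources $m\pm\varepsilon$, and then let $\varepsilon\to0$. This gives $\beta_Iv_i\to\theta$ uniformly, hence in $C^2$, and proves (3).

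\subsubsection{Optimality}
Let $\lambda_2<0$, $N=2$ and $k_1=k_2=k\geq k^\star$. At $u^{\{1,2\}}$ we have $u_1=u_2=\theta/(k+1)$. In the variables $(W,S)$, the linearized operator is diagonal, with entries
\[
\Delta+m-\frac{2\theta}{k+1}\qquad\text{and}\qquad\Delta+m-2\theta .
\]
The second has negative spectrum. For $k$ large, the first has at least two positive eigenvalues.

Consider the local strong unstable manifold associated with the positive eigenvalues, in a phase space embedded in $C^1(\overline\Omega)$ \cite{He}. It is a graph over a space of dimension at least $2$, and it is invariant under the exchange of the two species. Let $\Gamma$ be the part of this graph lying over a small sphere. It is connected, invariant under the exchange, and made of positive functions.

By (1), the basins of attraction of $u^{\{1\}}$ and $u^{\{2\}}$ are open. They are disjoint and swapped by the exchange, so they cannot cover $\Gamma$. Take the entire solution through a point of $\Gamma$ which belongs to neither basin. It converges to $u^{\{1,2\}}$ as $t\to-\infty$, so it satisfies \eqref{B} with $\eta=\frac34$ at all times.

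By Theorem \ref{T2}, this solution converges as $t\to+\infty$ to a stationary state, which is non-zero by \eqref{B}. By Proposition \ref{two}, the energy $E$ of that state is strictly smaller than that of $u^{\{1,2\}}$. The limit is therefore none of the $u^I$. This proves (4) and completes the proof of Theorem \ref{T3}.\qed

\subsection{Non-existence of time-periodic patterns in the plane}

The identity of Proposition \ref{id} is pointwise, so we can use the energy flux argument of Gallay and Slijep\v cevi\'c \cite{GS}.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $U$ be a non-zero bounded solution of period $T$. Its derivatives are bounded, by interior estimates. The function $(1-\kappa)S$ is a positive super-solution of \eqref{log} in $\mathbb R^n$. Since $m$ is a positive constant, every non-negative non-zero bounded solution of that equation converges locally uniformly to $m$ \cite{AW}. By periodicity, $(1-\kappa)S\geq m$ everywhere.

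Lemma \ref{coer} then gives $\mathcal D\geq m|\nabla Z|^2+c|\partial_tU|^2$, and the expression of $\mathcal F$ gives $|\mathcal F|^2\le C\mathcal D$. Let $G(r)=\int_0^T\int_{B_r}\mathcal D$. Integrating $\partial_te=\nabla\cdot\mathcal F-\mathcal D$ over $(0,T)\times B_r$, we obtain
\[
G(r)\le\int_0^T\int_{\partial B_r}|\mathcal F|\le C\big(r^{n-1}G'(r)\big)^{1/2}.
\]
If $G(r_0)>0$ for some $r_0$, then $-(1/G)'\geq C^{-2}r^{1-n}$ on $(r_0,+\infty)$. This is impossible, because $1/G$ is positive and $r^{1-n}$ is not integrable at infinity for $n\le2$. Hence $\mathcal D=0$ and $\partial_tU=0$.
\end{proof}

\end{document}
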